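\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\vth{\vartheta}
\newcommand\fhi{\varphi}
\newcommand\cC{\mathcal{C}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\weakto{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand\gel{\gamma_{\mathrm{el}}}
\newcommand\gma{\gamma_{\mathrm{mag}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
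\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
  {\Large\bf Maxwell resonances of small conductors\\[2mm]
    with minimal quality factor}\\[5mm]
  Claude. Autonomous unpublished manuscript\\[6mm]
  \begin{minipage}{0.87\textwidth}
    {\bf Abstract:} We determine the sharp form of the Chu limit for
    perfect conductors in a design region of arbitrary shape. Among all
    conductors in a given Lipschitz domain, the smallest quality factor
    of a resonance with small frequency $\kappa$ is asymptotically
    $6\pi/(\Gamma\kappa^3)$. The constant $\Gamma$ is given by a static
    variational problem. In the established bound of antenna theory,
    the sum of the electric and the magnetic polarizability takes the
    place of $\Gamma$. We show that this bound cannot be reached in
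    general: the correct energy contains an additional term, the cost
    of an optimal transport of power. We compute $\Gamma$ for all
    ellipsoids and find that the established bound is sharp only for
    the balls among them. Nearly optimal conductors are built from very
    thin wires.
  \end{minipage}
\end{center}
\bigskip

\section{Introduction}

A perfectly conducting body $K\subset\R^3$ in vacuum carries
electromagnetic oscillations, which decay because they radiate. In units
with $\eps_0=\mu_0=1$, such an oscillation is a non-trivial outgoing
solution of
\begin{subequations}\label{eq:Maxwell}
  \begin{align}
    \curl E &= ikH &&\text{in } \R^3\setminus K\,,\\
    \curl H &= -ikE &&\text{in } \R^3\setminus K\,,\\
    E\times\nu &= 0 &&\text{on } \partial K\,.\label{eq:Maxwell-bc}
  \end{align}
\end{subequations}
The complex frequency $k$ with $\Im k<0$ is called a resonance of $K$.
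Its quality factor is
\[
  Q(k)\coloneqq \frac{|k|}{2\,|\Im k|}\,.
\]
The number $1/Q$ is the relative bandwidth of the resonance. When $K$
serves as an antenna, one therefore wants $Q$ to be small.

We fix a compact design region $D\subset\R^3$ and ask for the best
conductor in $D$ at a given frequency $\kappa>0$:
\begin{equation}\label{eq:QD}
  Q_D(\kappa)\coloneqq\inf\left\{Q(k)\;\middle|\;
    |k|=\kappa,\ k \text{ is a resonance of a compact set } K\subset D\right\}.
\end{equation}
The regime of interest is $\kappa\to0$, in which $D$ is small in
comparison with the wavelength. The question goes back to Wheeler
\cite{Wheeler} and Chu \cite{Chu}, who found that $Q$ must grow like
$\kappa^{-3}$. Our aim is to find the optimal constant for every shape.
Since $K$ may depend on $\kappa$ and may have an arbitrarily fine
structure, this is a problem of homogenization.

\subsection{The limit problem}

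A small conductor radiates through an electric dipole $p$ and a magnetic
dipole $m$. The established bound for antennas without magnetic
materials reads, to leading order,
\begin{equation}\label{eq:known}
  Q\ \ge\ \frac{6\pi}{(\gel+\gma)\,\kappa^3}\,,
\end{equation}
see \cite[Section VI]{GCS} and \cite{JG,CGS}. Here, $\gel$ and $\gma$
are the largest eigenvalues of the electric and the magnetic
polarizability tensor of $D$. The bound results from an optimization over
all currents in $D$, regardless of whether a current is the mode of some
conductor. Whether such bounds can be reached is listed as an open
question in \cite[Box 2]{Planar}. For the ball, simulated helical
antennas come close to \eqref{eq:known}, see \cite{Best}. For rectangles,
numerically optimized designs reach only the value
$6\pi/(\gel\kappa^3)$, see \cite{Planar,Memetic}.

We show that the sharp constant is given by a different problem. Its
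unknowns are a static charge $\rho$ and a static current $J$ in $D$, with
fields $E$ and $H$. We introduce
\begin{align}
  T(\rho,J)&\coloneqq\sup\left\{\int_{\R^3}(E\times H)\cdot\nabla\zeta
    \;\middle|\; \zeta\in C_c^\infty(\R^3,\R),\ |\nabla\zeta|\le1\text{ on }D\right\},
    \label{eq:T}\\
  W(\rho,J)&\coloneqq\text{the largest eigenvalue of }
    \begin{pmatrix}\int|E|^2&T(\rho,J)\\ T(\rho,J)&\int|H|^2\end{pmatrix},
    \label{eq:W}\\
  \Gamma(D)&\coloneqq\sup\left\{|p(\rho)|^2+|m(J)|^2\;\middle|\;W(\rho,J)\le1\right\},
    \label{eq:Gamma}
\end{align}
with $W=\infty$ if $T=\infty$. The main result is
$\kappa^3Q_D(\kappa)\to6\pi/\Gamma(D)$. If one deletes $T$ in
\eqref{eq:W}, charge and current decouple and \eqref{eq:Gamma} gives
$\gel+\gma$.

\smallskip
\paragraph{\em Discussion of the coupling term.}
The quantity $E\cdot J=-\div(E\times H)$ is the power that the field
hands over to the current. It vanishes on a perfect conductor. It need
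not vanish in a weak limit, since microscopic fields can carry power from
one part of $D$ to another. But these fields move energy at most with the
speed of light, so they must store some. The number $T$ is the optimal
transport cost for the density $E\cdot J$. We will see that the hidden
electric and magnetic energies have a product of at least $T^2$. At a
resonance, the total electric and magnetic energies coincide, and $W$ is
their smallest possible common value.

\smallskip
\paragraph{\em The role of thin wires.}
A wire of relative radius $\theta$ has, per unit length, the inductance
$\Lambda=|\log\theta|/(2\pi)$ and the capacity $1/\Lambda$. With current
$I$ and voltage $V$, it transports the power $IV$, and the product of its
two energies is $(IV)^2$. Thin wires therefore transport power at exactly
the minimal cost. We also use them to build ideal transformers, which
combine $\rho$ and $J$ into a single mode of low frequency.

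\subsection{Further literature}

Thal \cite{Thal06} refined Chu's bound for spherical wire antennas by
including the energy inside the sphere, and he studied the coupling of
the two dipoles for the sphere in \cite{Thal09}. Bounds for other shapes
in terms of polarizabilities were obtained from a forward scattering sum
rule in \cite{GSK} and from stored energies in \cite{YS,JG}. Our
inequality \eqref{eq:forward} is a static relative of that sum rule. The
idea of tightening electromagnetic bounds with local conservation of
power appears in \cite{KM,MCR}. In our setting, this constraint produces
the term $T$, and the construction shows that no further constraint is
relevant for \eqref{eq:QD} to leading order. The form of $T$ is analogous
to the minimal connection in the relaxed energy of harmonic maps
\cite{BBC}.

Logarithmic test-functions for small obstacles are classical \cite{CM}.
Maxwell's equations with exponentially thin wires were homogenized in
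\cite{BF} for wires in a volume and in \cite{SW} for wires along an
interface. In both works, a single logarithmic parameter governs the
inductance and the capacity of the wires. Lemma \ref{lem:wire} is a
static version of this fact, and Appendix \ref{app:trafo} uses a
longitudinal logarithmic test-field as in \cite{SW}. Building
transformers from cables with a suppressed net current is an idea of
Guanella \cite{Guanella}. The method of assembling ideal elements by
successive Mosco limits is taken from \cite{CS}.

\subsection{Geometry and notations}

Let $\dot H^1$ be the completion of $C_c^\infty(\R^3)$ in the norm
$\|\nabla u\|_{L^2}$. The symbol $\|f\|$ always denotes the norm of the
dual space $\dot H^{-1}$, for scalar and for vector valued distributions.
The pairing $\la\cdot,\cdot\ra$ is bilinear. We write $G_k$ for the
convolution with $e^{ik|x|}/(4\pi|x|)$. For $f,g\in\dot H^{-1}$ with
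compact support we set
\[
  (f,g)_k\coloneqq\la g,G_kf\ra\,,\qquad (f,g)\coloneqq(f,g)_0\,,\qquad
  \text{so that }\ \|f\|^2=(f,\bar f)\,.
\]
On distributions with support in $D$, the forms $(\cdot,\cdot)_k$ are
bounded and entire in $k$. The difference
$(\cdot,\cdot)_k-(\cdot,\cdot)$ is compact, since
$-\Delta(G_k-G_0)f=k^2G_kf$.

The charges and the currents on a compact set $K$ are
\begin{align*}
  \cC(K)&\coloneqq\{\rho\in\dot H^{-1}\mid\supp\rho\subset K,\ \la\rho,1\ra=0\}\,,\\
  \cJ(K)&\coloneqq\{J\in(\dot H^{-1})^3\mid\supp J\subset K,\ \div J\in\dot H^{-1}\}\,.
\end{align*}
The second space is a Hilbert space with squared norm
$\|J\|^2+\|\div J\|^2$. The dipole moments are
$p(\rho)\coloneqq\int x\rho$ and $m(J)\coloneqq\frac12\int x\times J$.
There holds
\begin{equation}\label{eq:moments}
  \int J=-p(\div J)\,,\qquad
  \int x_iJ_j=\sum_l\epsilon_{ijl}\,m_l(J)-\frac12\la\div J,x_ix_j\ra\,.
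\end{equation}

A \emph{static pair} consists of real $\rho\in\cC(D)$ and $J\in\cJ(D)$
with $\div J=0$. The supremum in \eqref{eq:Gamma} runs over these pairs.
With $\fhi=G_0\rho$, the fields are $E=-\nabla\fhi$ and $H=\curl G_0J$.
They satisfy $\int|E|^2=\|\rho\|^2$ and $\int|H|^2=\|J\|^2$. Because of
$\curl H=J$, an integration by parts gives
\begin{equation}\label{eq:Poynting}
  \int(E\times H)\cdot\nabla\zeta=\la J,\fhi\nabla\zeta\ra=(\rho,\nabla\zeta\cdot J)
\end{equation}
for $\zeta\in C_c^\infty(\R^3)$ and also for linear $\zeta$. The two
polarizability tensors are the matrices of the quadratic forms
\[
  e\mapsto\max_{\|\rho\|\le1}(e\cdot p(\rho))^2\qquad\text{and}\qquad
  e\mapsto\max_{\|J\|\le1}(e\cdot m(J))^2\,,
\]
where the maxima are taken over static pairs.

\subsection{Weak form of the equations}

We use the electric field integral equation. For $J,J'\in\cJ(D)$, let
\begin{equation}\label{eq:ak}
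  a_k(J,J')\coloneqq k^2(J,J')_k-(\div J,\div J')_k\,.
\end{equation}
All subspaces of $\cJ(D)$ in this text are closed and invariant under
complex conjugation.

\begin{definition}[Resonances]
  A number $k$ with $\Im k<0$ is a resonance of a subspace
  $\cJ\subset\cJ(D)$ if some $0\ne J\in\cJ$ satisfies $a_k(J,J')=0$ for
  all $J'\in\cJ$. The resonances of a compact set $K$ are those of
  $\cJ(K)$.
\end{definition}

This is the weak form of \eqref{eq:Maxwell}. Indeed,
$E=(k^2+\nabla\div)G_kJ$ is the outgoing solution of
$\curl\curl E-k^2E=k^2J$, and $a_k(J,J')=\la J',E\ra$. The space $\cJ(K)$
is the annihilator of $C_c^\infty(\R^3\setminus K,\C^3)$ in the dual of
$H(\curl,\R^3)$. The equation thus states that $E$, cut off at infinity,
lies in $H_0(\curl,\R^3\setminus K)$, which is \eqref{eq:Maxwell-bc}. No
regularity of $K$ is needed.

\subsection{Main results}

\begin{theorem}[The minimal quality factor]\label{thm:main}
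  For every compact set $D\subset\R^3$,
  \begin{equation}\label{eq:lower}
    \liminf_{\kappa\to0}\,\kappa^3Q_D(\kappa)\ge\frac{6\pi}{\Gamma(D)}\,.
  \end{equation}
  If $D$ is the closure of a bounded connected Lipschitz domain $\Omega$,
  then
  \begin{equation}\label{eq:limit}
    \lim_{\kappa\to0}\,\kappa^3Q_D(\kappa)=\frac{6\pi}{\Gamma(D)}\,.
  \end{equation}
  The limit is the same when only smoothly bounded conductors
  $K\subset\Omega$ are admitted.
\end{theorem}

\begin{theorem}[Values of the constant]\label{thm:values}
  Let $D\subset\R^3$ be compact.
  \begin{enumerate}
  \item There holds $\gel\le\Gamma(D)\le\gel+\gma$. Equality on the right
    is only possible if the two polarizability tensors have a common
    eigenvector for their largest eigenvalues.
  \item If $D$ is contained in a plane, then $\Gamma(D)=\gel$.
  \item Let $D$ be a solid ellipsoid with depolarization factors
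    $N_1\le N_2\le N_3$. Then
    \begin{equation}\label{eq:ellipsoid}
      \Gamma(D)=\frac{|D|}{N_1}+\frac{|D|}{1-N_1}\,,\qquad\text{whereas}\qquad
      \gel+\gma=\frac{|D|}{N_1}+\frac{|D|}{1-N_3}\,.
    \end{equation}
  \end{enumerate}
\end{theorem}

For a ball of radius $a$, we obtain Chu's value
$Q_D(\kappa)\sim(\kappa a)^{-3}$. For every other ellipsoid,
\eqref{eq:known} cannot be reached. For an oblate spheroid, the true
minimum is larger by the factor $\frac32(1-N_1)$, which tends to $3/2$ in
the limit of a disc. Part (2) shows that the value observed for
rectangles in \cite{Planar,Memetic} is, to leading order, a lower bound
for all resonances of planar conductors.

\begin{proof}[Easy parts of the proofs]
  We show parts (1) and (2) of Theorem \ref{thm:values}. The choice $J=0$
  gives $\Gamma\ge\gel$, and $W\ge\max\{\|\rho\|^2,\|J\|^2\}$ gives
  $\Gamma\le\gel+\gma$.

  Let $n$ be a unit vector and $\alpha,\beta\in\R$. Taking
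  $\zeta=\pm n\cdot x$ near $D$ in \eqref{eq:Poynting}, we find
  $|(\rho,n\cdot J)|\le T$, hence
  $\|\alpha\rho+\beta\,n\cdot J\|^2\le(\alpha^2+\beta^2)W$. By
  \eqref{eq:moments}, the distribution $\alpha\rho+\beta\,n\cdot J$ lies
  in $\cC(D)$ and has the dipole moment $\alpha p+\beta\,n\times m$.
  Therefore,
  \begin{equation}\label{eq:forward}
    |\alpha p+\beta\,n\times m|^2\le\gel\,(\alpha^2+\beta^2)\,W(\rho,J)\,.
  \end{equation}

  Assume $\Gamma=\gel+\gma$ with both numbers positive; otherwise one
  tensor vanishes and there is nothing to show. By Lemma \ref{lem:weak},
  there is a maximizer in \eqref{eq:Gamma}. It satisfies $|p|^2=\gel$ and
  $|m|^2=\gma$, so $p$ and $m$ are eigenvectors for the largest
  eigenvalues. With $\alpha=1$ and $\beta\to0$, inequality
  \eqref{eq:forward} yields $p\cdot(n\times m)=0$ for all $n$. Hence $p$
  and $m$ are parallel.

  If $D\subset\{x_3=0\}$, then $x_3\rho=0$ and $x_3J=0$, and thus also
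  $J_3=\div(x_3J)=0$. This implies $p\perp m$. We choose $n\perp m$ such
  that $n\times m$ points in the direction of $p$, and we set
  $\alpha=|p|$, $\beta=|m|$. Then \eqref{eq:forward} becomes
  $|p|^2+|m|^2\le\gel W$.

  The lower bound \eqref{eq:lower} is derived in Section \ref{sec:lower}
  and the matching upper bound in Section \ref{sec:upper}. Ellipsoids are
  treated in Appendix \ref{app:ellipsoid}.
\end{proof}

\begin{remark}
  The results concern the leading order in $\kappa$ and individual
  resonances of lossless structures. Every tuning or coupling element is
  part of $K$. We do not estimate the complexity of nearly optimal
  conductors. For planar $D$, we prove only the lower bound
  \eqref{eq:lower}.
\end{remark}

\section{Shape functions for thin wires}

\subsection{A single wire}

Let $e$ be a segment from $a$ to $b$ with length $\ell$ and direction
$\tau$. We write points as $x=a+t\tau+y$ with $y\perp\tau$ and set
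$d(t)\coloneqq\min\{t,\ell-t\}$. The \emph{wire} with small aperture
$\theta>0$ is the convex double cone
\[
  K_e\coloneqq\{0\le t\le\ell,\ |y|\le r(t)\}\,,\qquad r(t)\coloneqq\theta\,d(t)\,.
\]
We use $\Lambda\coloneqq|\log\theta|/(2\pi)$ and fix a function
$\eta\ge0$ of class $C_c^\infty$ in the open unit disc with $\int\eta=1$.

\begin{definition}[Shape functions]
  For $0<t<\ell$, we define a charge, a current and a potential by
  \[
    \mu_e\coloneqq r^{-2}\eta(y/r)\,,\qquad
    j_e\coloneqq\mu_e\Big(\tau+\frac{r'}{r}\,y\Big)\,,\qquad
    \omega_e\coloneqq f\big(|y|/d(t)\big)\,.
  \]
  Here, $f=1$ on $[0,\theta]$, $f(s)=\log(s\Lambda)/\log(\theta\Lambda)$
  on $[\theta,1/\Lambda]$, and $f=0$ beyond $1/\Lambda$. All three
  functions are extended by zero.
\end{definition}

Direct calculations give $\div j_e=\delta_a-\delta_b$,
$\int j_e=\ell\tau$ and $\int\mu_e=\ell$. The function $\omega_e$ equals
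$1$ on $K_e$, and its support has a volume of at most $C\ell^3/\Lambda^2$.

\begin{lemma}[Inductance and capacity]\label{lem:wire}
  As $\theta\to0$, there holds
  \[
    \|j_e\|^2,\ \|\mu_e\|^2\le\ell\,(\Lambda+C)\qquad\text{and}\qquad
    \int|\nabla\omega_e|^2\le\frac{\ell}{\Lambda}\,(1+o(1))\,.
  \]
\end{lemma}

\begin{proof}
  We estimate $G_0\mu_e$ at a point of the wire with axial position $t$.
  Every cross-section has mass one. The cross-sections with
  $|t'-t|\ge r(t)$ therefore contribute at most
  $(2\pi)^{-1}\log(\ell/r(t))$. Each of the others has a radius of at
  least $r(t)/2$ and a potential of at most $C/r(t)$, so together they
  contribute at most $C$. An integration over $t$ gives the bound for
  $\mu_e$. The bound for $j_e$ follows from
  $|j_e|^2\le(1+\theta^2)\mu_e^2$. Finally,
  \[
    \int|\nabla\omega_e|^2=2\pi\ell\int_\theta^{1/\Lambda}f'(s)^2(1+s^2)\,s\,ds
    \le\frac{2\pi\ell\,(1+\Lambda^{-2})}{|\log(\theta\Lambda)|}\,.\qedhere
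  \]
\end{proof}

\subsection{Networks of wires}\label{sec:networks}

A \emph{network} is a connected finite union $K=\bigcup_eK_e$ of wires
that meet only in common endpoints. These endpoints are the vertices. We
choose cut-off functions $\psi_e=\tilde f(|y|/d(t))$, where $\tilde f$ is
smooth, equals $1$ near $[0,\theta]$, and drops to zero so early that the
supports of different $\psi_e$ meet only in vertices.

By Hardy's inequality, multiplication with $\psi_e$ is bounded on
$\dot H^1$ and on $\dot H^{-1}$. Points have no capacity, so every
$f\in\dot H^{-1}$ with support in $K$ is the sum of the pieces $\psi_ef$,
which are supported in the convex bodies $K_e$. In particular,
\begin{equation}\label{eq:local}
  \la f,u\ra\ \text{ depends only on the values of $u\in\dot H^1$ almost everywhere in }K\,.
\end{equation}

\begin{definition}[Port currents]
  Let $a$ be an endpoint of $e$. Let $\chi$ be smooth, equal to $1$ near
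  $a$ and equal to $0$ near the other vertices. The current of
  $J\in\cJ(K)$ from $a$ into $e$ is
  \begin{equation}\label{eq:port}
    I_{a,e}(J)\coloneqq-\la J,\psi_e\nabla\chi\ra-\la\div J,\psi_e\chi\ra\,.
  \end{equation}
  We collect these numbers in the vector $I_a(J)=(I_{a,e}(J))_{e\ni a}$.
\end{definition}

Away from the vertices, $\psi_e$ is locally constant near $K$. The
functional \eqref{eq:port} is therefore independent of $\chi$ and depends
only on $J$ near $a$. Summing over $e$, or choosing two cut-off functions
with sum $1$ near a wire $e$ from $a$ to $b$, we find
\begin{equation}\label{eq:Kirchhoff}
  \sum_{e\ni a}I_{a,e}(J)=0\,,\qquad I_{a,e}(J)+I_{b,e}(J)=-\la\div J,\psi_e\ra\,.
\end{equation}
Let $j_{a,e}=\pm j_e$ be oriented away from $a$. For a vector
$v=(v_e)_{e\ni a}$ with sum zero and for $\chi$ with small support, the
current
\begin{equation}\label{eq:standard}
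  j[a,v]\coloneqq\chi\sum_{e\ni a}v_e\,j_{a,e}\ \in\ \cJ(K)
\end{equation}
has the port currents $v$ at $a$ and zero at the other vertices. We set
\[
  \cJ^\circ\coloneqq\{J\in\cJ(K)\mid I_a(J)=0\text{ for all }a\}\,,\qquad
  \cN\coloneqq\{J\in\cJ^\circ\mid\div J=0\}\,.
\]

\begin{lemma}[Currents on a network]\label{lem:network}\leavevmode
  \begin{enumerate}
  \item $\div\cJ^\circ=\{f\in\cC(K)\mid\la f,\psi_e\ra=0\text{ for all }e\}$
    and $\div\cJ(K)=\cC(K)$.
  \item The currents that vanish near the vertices are dense in $\cJ^\circ$.
  \item If $N\in\cN$ and $A\in(\dot H^1)^3$ is constant on each wire, then
    $\la N,A\ra=0$.
  \end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{app:network}.

\subsection{Ideal transformers}

An ideal transformer at a vertex fixes the ratios of the port currents.
Given a real vector $v_a\ne0$ with sum zero for every vertex, we define
\[
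  \cJ(K;v)\coloneqq\{J\in\cJ(K)\mid I_a(J)\in\C\,v_a\text{ for all }a\}\,.
\]
We say that subspaces converge if their orthogonal projections converge
strongly. This is the Mosco convergence of subspaces, and it is
metrizable. The next lemma, proved in Appendix \ref{app:trafo}, states
that perfect conductors can imitate ideal transformers.

\begin{lemma}[Realization of transformers]\label{lem:trafo}
  Let $K\subset\Omega$ be a network. In every neighborhood of $K$, there
  are smoothly bounded compact sets $K_n$ with $\cJ(K_n)\to\cJ(K;v)$.
\end{lemma}

\section{The lower bound for arbitrary conductors}\label{sec:lower}

We begin with the classical formula for dipole radiation. We need it with
an error that is independent of the conductor.

\begin{lemma}[Width of a resonance]\label{lem:width}
  Let $k=\kappa e^{-i\vth}$ with $|\vth|\le\pi/2$ and small $\kappa>0$.
  Let $J\in\cJ(D)$ satisfy $a_k(J,\bar J)=0$. We set
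  $\rho\coloneqq k^{-1}\div J$ and assume the normalization
  $\|J\|^2+\|\rho\|^2=2$. Then $\|J\|^2$ and $\|\rho\|^2$ equal
  $1+O(\kappa^2)$, and
  \begin{equation}\label{eq:width}
    2\sin\vth=\frac{\kappa^3}{6\pi}\left(|p(\rho)|^2+|m(J)|^2\right)+O(\kappa^4)\,.
  \end{equation}
  The constants depend only on $D$. For $\vth>0$, the left-hand side is
  $1/Q(k)$.
\end{lemma}

\begin{proof}
  Expanding the kernel, we obtain
  $(f,\bar f)_k=\sum_{n=0}^3(ik)^ng_n(f)+O(\kappa^4\|f\|^2)$ with bounded
  real valued quadratic forms $g_n$. There holds $g_0(f)=\|f\|^2$ and
  \[
    g_1(f)=\frac{|\la f,1\ra|^2}{4\pi}\,,\qquad
    g_3(f)=\frac1{12\pi}\Big(\Re\big(\la f,|x|^2\ra\cdot\la\bar f,1\ra\big)
    -\sum_i|\la f,x_i\ra|^2\Big)\,.
  \]
  With \eqref{eq:moments} and $\la\rho,1\ra=0$, this gives
  \begin{align*}
    A\coloneqq(J,\bar J)_k&=\|J\|^2-k^2g_2(J)+\frac{ik\kappa^2}{4\pi}|p|^2
      +\frac{ik^3}{6\pi}|m|^2+O(\kappa^4)\,,\\
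    B\coloneqq(\rho,\bar\rho)_k&=\|\rho\|^2-k^2g_2(\rho)+\frac{ik^3}{12\pi}|p|^2+O(\kappa^4)\,.
  \end{align*}
  The assumption reads $e^{-2i\vth}A=B$. Taking absolute values yields
  the claim on the norms. It follows that $e^{-2i\vth}=1+O(\kappa^2)$,
  hence $\vth=O(\kappa^2)$ and $\Im k^2=O(\kappa^4)$. Now
  $2\vth=\arg A-\arg B$ gives \eqref{eq:width}.
\end{proof}

\begin{lemma}[Weak limits of the power flux]\label{lem:weak}
  Let $\rho_n$ and $J_n$ be real, supported in $D$, and weakly convergent
  in $\dot H^{-1}$ to a static pair $(\rho,J)$. Assume
  $\|\rho_n\|^2\to w$ and $\|J_n\|^2\to w'$. Then, for every $\zeta$ as
  in \eqref{eq:T},
  \begin{equation}\label{eq:defect}
    \limsup_{n\to\infty}\big|(\rho_n,\nabla\zeta\cdot J_n)-(\rho,\nabla\zeta\cdot J)\big|^2
    \le\big(w-\|\rho\|^2\big)\big(w'-\|J\|^2\big)\,.
  \end{equation}
  Moreover, the supremum in \eqref{eq:Gamma} is attained.
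\end{lemma}

\begin{proof}
  Let $f_n\coloneqq J_n-J$. The difference on the left of
  \eqref{eq:defect} is $(\rho_n-\rho,\nabla\zeta\cdot f_n)+o(1)$. Given
  $\eps>0$, we choose $b\in C_c^\infty(\R^3,\R^3)$ with $b=\nabla\zeta$
  near $D$ and $|b|\le1+\eps$. The functions
  $u_n\coloneqq G_0(b\cdot f_n)$ tend to zero weakly in $\dot H^1$, hence
  strongly in $L^2_{\rm loc}$. Thus
  \[
    \|b\cdot f_n\|^2=\la f_n,bu_n\ra\le\|f_n\|\,\|\nabla(bu_n)\|_{L^2}
    \le(1+\eps)\|f_n\|\,\|b\cdot f_n\|+o(1)\,.
  \]
  Since $\|f_n\|^2\to w'-\|J\|^2$ and
  $\|\rho_n-\rho\|^2\to w-\|\rho\|^2$, we obtain \eqref{eq:defect}.

  The energy $W$ is the supremum of
  $\alpha^2\|\rho\|^2+\beta^2\|J\|^2+2\alpha\beta(\rho,\nabla\zeta\cdot J)$
  over $\zeta$ and over $\alpha^2+\beta^2=1$. By \eqref{eq:defect}, each
  of these functionals is weakly lower semicontinuous. The set
  $\{W\le1\}$ is therefore weakly compact, and the moments are weakly
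  continuous.
\end{proof}

We can now derive \eqref{eq:lower}. Let $k_n\to0$ be resonances of
compact sets $K_n\subset D$. Since $-\bar k_n$ is also a resonance, we
may assume $\Re k_n\ge0$. We normalize the modes as in Lemma
\ref{lem:width} and split them into real and imaginary parts,
$J_n=J_n^1+iJ_n^2$ and $\rho_n=\rho_n^1+i\rho_n^2$. There holds
$\div J_n=k_n\rho_n\to0$. Along a subsequence, $(\rho_n^l,J_n^l)$
therefore converges weakly to a static pair $(\rho^l,J^l)$ for $l=1,2$.

The test-function $J_n$ gives $(J_n,J_n)-(\rho_n,\rho_n)\to0$. We take
the real part and combine it with $\|J_n\|,\|\rho_n\|\to1$. Along a
further subsequence,
\begin{equation}\label{eq:equipartition}
  \lim_n\|\rho_n^l\|^2=\lim_n\|J_n^l\|^2\eqqcolon w_l\,,\qquad w_1+w_2=1\,.
\end{equation}
The essential test-function is $\zeta J_n^l\in\cJ(K_n)$. After a division
by $k_n$, it gives
\[
  (\rho_n,\nabla\zeta\cdot J_n^l)_{k_n}
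  =k_n(J_n,\zeta J_n^l)_{k_n}-(\rho_n,\zeta\div J_n^l)_{k_n}\to0\,.
\]
In particular, $(\rho_n^l,\nabla\zeta\cdot J_n^l)\to0$. Lemma
\ref{lem:weak} yields
\[
  T(\rho^l,J^l)^2\le\big(w_l-\|\rho^l\|^2\big)\big(w_l-\|J^l\|^2\big)\,.
\]
Both factors are non-negative, so this means $W(\rho^l,J^l)\le w_l$. As
$W$ is homogeneous of degree two, we conclude with \eqref{eq:width} that
\[
  \lim_n\frac{6\pi}{|k_n|^3Q(k_n)}
  =\sum_{l=1}^2\big(|p(\rho^l)|^2+|m(J^l)|^2\big)\le\Gamma(D)(w_1+w_2)=\Gamma(D)\,.
\]
This proves \eqref{eq:lower}.

\begin{remark}
  The bound \eqref{eq:lower} persists when one adds a dielectric with
  permittivity $1+\chi$, where $\chi\ge0$ is bounded and supported in $D$
  and may depend on $n$. The unknowns are then pairs
  $(J,u)\in\cJ(D)\times L^2$ with $J-\chi^{1/2}u\in\cJ(K)$, and the
  equation is $a_k(J,J')=\int u\cdot u'$. In Lemma \ref{lem:width} and in
  \eqref{eq:equipartition}, the squared $L^2$-norm of $u/k$, or of its
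  real or imaginary part, is added to the squared norm of the charge. The
  test-function $\zeta(J_n^l,u_n^l)$ produces an additional term of order
  $|k_n|^2$, which disappears after the division by $k_n$.
\end{remark}

\section{The upper bound with wire networks}\label{sec:upper}

In this section, $D=\overline\Omega$ is as in \eqref{eq:limit}. We first
reproduce a given static pair on a network. We then choose transformers
that turn this state into a resonance, and finally we pass to actual
conductors.

\subsection{Static states of a network}

\begin{lemma}[Smooth pairs suffice]\label{lem:smooth}
  The number $\Gamma(D)$ is the supremum of $(|p|^2+|m|^2)/W$ over static
  pairs of class $C_c^\infty(\Omega)$ with $p\ne0$. For such a pair and
  every locally Lipschitz function $\zeta$ on $\Omega$ with
  $|\nabla\zeta|\le1$, there holds
  $\big|\int\zeta\div(\fhi J)\big|\le T(\rho,J)$.
\end{lemma}

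\begin{proof}
  The inner distance $d_\Omega$ of $\Omega$ is comparable to the
  Euclidean distance. Every $\zeta$ in \eqref{eq:T} is therefore
  $C$-Lipschitz on some neighborhood of $D$, with $C=C(\Omega)$. The
  right-hand side of \eqref{eq:Poynting} depends only on $\nabla\zeta$
  near $D$. After subtracting a constant, extending, cutting off and
  mollifying, we obtain from the left-hand side that
  $|(\rho,\nabla\zeta\cdot J)|\le C\|\rho\|\,\|J\|$. Hence $T$ and $W$
  are continuous on static pairs.

  A bounded Lipschitz domain has a smooth transversal vector field. Its
  flow gives diffeomorphisms $\Phi_s$ of $\R^3$ with
  $\Phi_s(D)\subset\Omega$ that tend smoothly to the identity as
  $s\downarrow0$, see \cite{HMT}. Pushing $\rho$ and $J$ forward and
  mollifying them shows that smooth pairs in $\Omega$ are dense. A small
  perturbation gives $p\ne0$. For the last claim, we use mollifications
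  of $\pm\zeta\circ\Phi_s$ near $D$ in \eqref{eq:Poynting} and let
  $s\to0$.
\end{proof}

\begin{definition}[Balanced states]\label{def:balanced}
  Let real potentials $V_e$ and currents $I_e$ be given on the oriented
  wires of a network $K$. We write $I_{a,e}=\pm I_e$ for the current that
  leaves $a$. The state is \emph{balanced} if the wires with $I_e\ne0$
  connect all vertices and
  \begin{equation}\label{eq:balance}
    \sum_{e\ni a}I_{a,e}=0\qquad\text{and}\qquad\sum_{e\ni a}V_e\,I_{a,e}=0
    \qquad\text{for every vertex }a\,.
  \end{equation}
  The current $J[I]$ is the component of $\sum_eI_ej_e$ orthogonal to
  $\cN$. For arbitrary potentials, the charge $\rho[V]\in\cC(K)$ is
  defined by
  \begin{equation}\label{eq:rhoV}
    (\rho[V],f)=\sum_eV_e\la f,\psi_e\ra\qquad\text{for all }f\in\cC(K)\,.
  \end{equation}
\end{definition}

If $u\in\dot H^1$ equals $V_e$ on every $K_e$, then, by \eqref{eq:local},
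$\rho[V]$ is the orthogonal projection of $-\Delta u$ onto $\cC(K)$. In
particular, $\|\rho[V]\|\le\|\nabla u\|_{L^2}$.

\begin{lemma}[Approximation by balanced states]\label{lem:static}
  Let $(\rho,J)$ be a static pair of class $C_c^\infty(\Omega)$ and let
  $\eps>0$. There is a network in $\Omega$ with a balanced state such
  that
  \[
    \|\rho[V]\|^2,\ \|J[I]\|^2\le W(\rho,J)+\eps\,,\qquad
    |p(\rho[V])-p(\rho)|+|m(J[I])-m(J)|\le\eps\,.
  \]
\end{lemma}

\begin{proof}
  We choose $\lambda>0$ with
  \begin{equation}\label{eq:lambda}
    \|\rho\|^2+T/\lambda\le W\qquad\text{and}\qquad\|J\|^2+\lambda T\le W\,.
  \end{equation}
  For $T>0$, we take the leading eigenvector $(1,1/\lambda)$ of the
  matrix in \eqref{eq:W}. For $T=0$, every $\lambda$ works. The symbol
  $o(1)$ refers to $h\to0$.

  \smallskip\emph{Step 1: A lattice that carries the sources.} Let
  $\Omega'\Subset\Omega$ be a connected open set that contains the
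  supports of $\rho$ and $J$. The network $K^h$ consists of the edges of
  all closed cubes of the lattice $h\Z^3$ that meet $\Omega'$, with the
  aperture $\theta=h^3$. Thus $\Lambda\to\infty$ and $h^2\Lambda\to0$.
  Let $x_e$ be the midpoint of $e$, and let $Y_e\supset K_e$ be the cube
  of side $h$ with center $x_e$. Let $I_e$ be the flux of $J$ through the
  cross-section of $Y_e$ at $x_e$ orthogonal to $e$. These currents
  satisfy the first relation in \eqref{eq:balance}. We set
  \[
    V_e\coloneqq\fhi(x_e)\,,\qquad J^h\coloneqq\sum_eI_ej_e\,,\qquad
    \tilde\rho^h\coloneqq\sum_e\Big(\frac1{3h}\int_{Y_e}\rho\Big)\mu_e\ \in\ \cC(K^h)\,.
  \]
  For distributions $f_e$ with support in $Y_e$ and integral zero, a
  cut-off and the Poincar\'e inequality on the doubled cubes give
  $\|\sum f_e\|^2\le C\sum\|f_e\|^2$. We apply this to
  $f_e=I_e(j_e-h^{-2}\tau_e\mathbf 1_{Y_e})$. Since $I_e=O(h^2)$, Lemma
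  \ref{lem:wire} yields $\|\sum f_e\|^2\le Ch^2\Lambda\to0$. The step
  function $\sum I_eh^{-2}\tau_e\mathbf 1_{Y_e}$ tends uniformly to $J$.
  Hence $J^h\to J$ in $\dot H^{-1}$, and likewise
  $\tilde\rho^h\to\rho$.

  For a smooth function $u\in\dot H^1$, let
  $u^h\coloneqq u-\sum_e\omega_e\,(u-u(x_e))$. It equals $u(x_e)$ on
  $K_e$, and
  \begin{equation}\label{eq:flatten}
    \int|\nabla(u^h-u)|^2\le Ch^{-3}\Big(h^2\,\frac h\Lambda+\frac{h^3}{\Lambda^2}\Big)\to0\,.
  \end{equation}
  The charge $\rho^h\coloneqq\rho[V]$ of the lattice is the projection of
  $-\Delta\fhi^h$ onto $\cC(K^h)$. Both $-\Delta\fhi^h$ and
  $\tilde\rho^h$ tend to $\rho$, so $\rho^h\to\rho$.

  \smallskip\emph{Step 2: Optimal transport of the power defect.} The
  second relation in \eqref{eq:balance} fails by
  \[
    P_a\coloneqq\sum_{e\ni a}V_eI_{a,e}=\sum_{e\ni a}(V_e-\fhi(a))I_{a,e}=O(h^3)\,.
  \]
  For smooth $\zeta$ and with edges $e$ from $a_e$ to $b_e$, we have the
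  Riemann sum
  \[
    \sum_aP_a\zeta(a)=\sum_eV_eI_e\big(\zeta(a_e)-\zeta(b_e)\big)
    \to\int\zeta\div(\fhi J)\,.
  \]
  The measures $\sum P_a\delta_a$ have total mass zero, bounded
  variation, and supports in a fixed compact subset of $\Omega$. By the
  theorem of Arzel\`a--Ascoli, the convergence is uniform over all
  $\zeta$ that are $1$-Lipschitz for $d_\Omega$. We use Lemma
  \ref{lem:smooth} and Kantorovich duality on the finite set of vertices.
  This gives a flow $S_g$ for every pair $g=\{a,b\}$ of vertices, with
  arbitrary orientation and outflow $S_{a,g}=\pm S_g$, such that
  \begin{equation}\label{eq:flow}
    P_a+\sum_{g\ni a}S_{a,g}=0\,,\qquad
    \sum_gd_\Omega(a,b)|S_g|\le T+o(1)\,,\qquad\sum_g|S_g|\le C\,.
  \end{equation}

  We join every pair $g$ by a polygon in $\Omega$ of length
  $\ell_g\le d_\Omega(a,b)+o(1)$ that meets $K^h$ only in its endpoints.
  This is possible uniformly in $g$. Indeed, by compactness, any fixed
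  accuracy is reached by polygons with a bounded number of segments. We
  let them avoid the other vertices and leave $a$ and $b$ outside the
  wires. A segment meets a wire in an interval, and a detour around the
  wire costs at most the length $C\theta h$. All detours of one polygon
  together cost $O(h^{-3}\theta h)=O(h)$. By general position, we can
  arrange that the polygons are simple and meet each other only in
  endpoints. We have
  \begin{equation}\label{eq:cost}
    \sum_g\ell_g|S_g|\le T+o(1)\,.
  \end{equation}

  \smallskip\emph{Step 3: Power lines.} We keep $h$ fixed and replace
  every segment of the polygons by a wire with aperture $\theta_*\to0$
  and parameter $\Lambda_*$. For small $\theta_*$, this gives a network
  $K^*\supset K^h$. The supports of the new functions $\omega_e$ meet
  each other and $K^h$ only in vertices. Let $j_g$ and $\omega_g$ be the
  sums of the shape functions along the polygon $g$, and let
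  $\omega\coloneqq\sum_g\omega_g$. For bounded $u\in\dot H^1$, Lemma
  \ref{lem:wire} implies
  \begin{equation}\label{eq:omega}
    \omega u\to0\quad\text{in }\dot H^1\text{ as }\theta_*\to0\,.
  \end{equation}

  We choose $s_g>0$ with $s_g^2\ge\lambda|S_g|$ and
  $\sum\ell_gs_g^2\le\lambda\sum\ell_g|S_g|+h$. All wires of $g$ receive
  the current $I_g^*\coloneqq s_g\Lambda_*^{-1/2}$, which we return along
  a fixed path in the lattice. This changes the lattice currents and the
  defects $P_a$ by $O(\Lambda_*^{-1/2})$, and the defects still have sum
  zero. Hence there are flows $S_g^*\to S_g$ that satisfy the first
  relation of \eqref{eq:flow} for the new defects. All wires of $g$
  receive the potential
  \[
    V_g^*\coloneqq S_g^*/I_g^*=\Lambda_*^{1/2}S_g^*/s_g\,,
  \]
  while the lattice keeps its potentials. The resulting state
  $(V^*,I^*)$ is balanced.

  \smallskip\emph{Step 4: The charge.} The function
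  $(1-\omega)\fhi^h+\sum_gV_g^*\omega_g$ takes the values $V^*$ on the
  wires. As $\theta_*\to0$, the first term tends strongly to $\fhi^h$.
  The second is bounded in $\dot H^1$ and has supports of vanishing
  volume, so it tends weakly to zero. By Lemma \ref{lem:wire} and
  \eqref{eq:cost},
  \[
    \limsup_{\theta_*\to0}\|\rho[V^*]\|^2
    \le\int|\nabla\fhi^h|^2+\sum_g\ell_g\frac{S_g^2}{s_g^2}
    \le\|\rho\|^2+\frac T\lambda+o(1)\,.
  \]
  Segments have no capacity, so every weak limit of $\rho[V^*]$ lies in
  $\cC(K^h)$. It satisfies \eqref{eq:rhoV} for $K^h$ and thus equals
  $\rho^h$. Consequently, $p(\rho[V^*])\to p(\rho^h)=p(\rho)+o(1)$.

  \smallskip\emph{Step 5: The current.} Let $J^*$ be the sum of
  $I_e^*j_e$ over all wires of $K^*$. Its lattice part tends strongly to
  $J^h$. The mutual energy of two different new wires stays bounded as
  $\theta_*\to0$, since points at distances $t$ and $t'$ from a common
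  endpoint are at least $c(t+t')$ apart. The sum $\sum I_g^*j_g$ is
  therefore bounded in $\dot H^{-1}$. It tends to zero in $L^1$, hence
  weakly in $\dot H^{-1}$. Lemma \ref{lem:wire} gives
  \[
    \limsup_{\theta_*\to0}\|J[I^*]\|^2\le\limsup_{\theta_*\to0}\|J^*\|^2
    \le\|J^h\|^2+\sum_g\ell_gs_g^2\le\|J\|^2+\lambda T+o(1)\,.
  \]
  Furthermore, $m(J^*)\to m(J^h)=m(J)+o(1)$.

  It remains to estimate the moment of
  $N\coloneqq J^*-J[I^*]\in\cN$, which satisfies $\|N\|\le\|J^*\|$. Every
  component of $m(N)$ has the form $\la N,A\ra$ with a fixed
  $A\in C_c^\infty(\R^3,\R^3)$. The field $(1-\omega)A^h$ is constant on
  each wire of $K^*$. By Lemma \ref{lem:network}\,(3), \eqref{eq:omega}
  and \eqref{eq:flatten},
  \[
    \limsup_{\theta_*\to0}|\la N,A\ra|\le C\,\|\nabla(A-A^h)\|_{L^2}=o(1)\,.
  \]
  In view of \eqref{eq:lambda}, the claim follows by choosing first $h$
  and then $\theta_*$ small.
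\end{proof}

\subsection{Resonances of a network with transformers}

We fix a balanced state and write $\rho_0=\rho[V]$ and $J_0=J[I]$. We
assume $p(\rho_0)\ne0$ and set
\begin{equation}\label{eq:gamma0}
  z_0\coloneqq\frac{\|\rho_0\|}{\|J_0\|}\,,\qquad
  \Gamma_0\coloneqq\frac{|p(\rho_0)|^2}{\|\rho_0\|^2}+\frac{|m(J_0)|^2}{\|J_0\|^2}\,.
\end{equation}
Lemma \ref{lem:network} provides a real $J_1\in\cJ(K)$ with
$\div J_1=\rho_0$. For small $t\ge0$, we choose the transformers such
that they admit the current $J_0+tJ_1$:
\[
  \cJ_t\coloneqq\cJ(K;v^t)\qquad\text{with}\qquad v_a^t\coloneqq I_a(J_0+tJ_1)\ne0\,.
\]

\begin{lemma}[A resonance of low frequency]\label{lem:ideal}
  For small $t>0$, the space $\cJ_t$ has an isolated resonance $k_t$. As
  $t\to0$, there holds $k_t/t\to z_0$ and
  $|k_t|^3Q(k_t)\to6\pi/\Gamma_0$.
\end{lemma}

\begin{proof}
  \emph{Step 1: The space $\cJ_0$.} For $J\in\cJ_0$, we define $c_a(J)$
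  by $I_a(J)=c_a(J)I_a(J_0)$. If $\div J=0$, then \eqref{eq:Kirchhoff}
  shows $c_a=c_b$ along every wire with $I_e\ne0$. The kernel of $\div$
  in $\cJ_0$ is therefore $\cN\oplus\C J_0$. Let $\cU$ be its orthogonal
  complement in $\cJ_0$. The space $\div\cJ_0$ is closed, since it
  contains $\div\cJ^\circ$, which is closed and of finite codimension in
  $\cC(K)$. Hence $\|\div U\|$ is an equivalent norm on $\cU$. By
  \eqref{eq:rhoV}, \eqref{eq:Kirchhoff} and the power balance
  \eqref{eq:balance},
  \begin{equation}\label{eq:orth}
    (\rho_0,\div U)=-\sum_ac_a(U)\sum_{e\ni a}V_eI_{a,e}=0
    \qquad\text{for all }U\in\cU\,.
  \end{equation}

  \smallskip\emph{Step 2: Rescaling.} Let $(\zeta_a)$ be a smooth
  partition of unity near $K$ with $\zeta_a=1$ near $a$. The bounded
  operator $LJ\coloneqq\sum_ac_a(J)\zeta_aJ_1$ vanishes on $\cN$ and
  satisfies $LJ_0=J_1$. Because of $I_a(J+tLJ)=c_a(J)v_a^t$, the map
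  $1+tL$ is a bijection from $\cJ_0$ to $\cJ_t$. For $t>0$, we
  parametrize $\cJ_t$ by $(N,c,U)\in\cN\times\C\times\cU$ through
  $J=(1+tL)(N+cJ_0+tU)$. In operator norm,
  \[
    J=N+cJ_0+O(t)\,,\qquad t^{-1}\div J=c\rho_0+\div U+O(t)\,.
  \]
  We insert $k=tz$ and use $J_0\perp\cN$ and \eqref{eq:orth}. Uniformly
  for $|z-z_0|\le z_0/2$,
  \[
    t^{-2}a_{tz}(J,J')=z^2(N,N')+\big(z^2\|J_0\|^2-\|\rho_0\|^2\big)cc'
    -(\div U,\div U')+O(t)\,.
  \]

  \smallskip\emph{Step 3: Conclusion.} For small $t$, the block on
  $\cN\times\cU$ is uniformly invertible. Its Schur complement is a
  holomorphic scalar function that tends uniformly to
  $z^2\|J_0\|^2-\|\rho_0\|^2$. By Rouch\'e's theorem, it has exactly one
  zero $z_t$ in the disc, and $z_t\to z_0$. The form has a kernel only at
  this point, spanned by a vector $(N,1,U)$ with $N,U=O(t)$. For
  $k_t\coloneqq tz_t$, the corresponding current satisfies $J\to J_0$ and
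  $k_t^{-1}\div J\to\rho_0/z_0$. After normalization, the limits are
  $J_0/\|J_0\|$ and $\rho_0/\|\rho_0\|$. Lemma \ref{lem:width} gives
  $2\sin\vth=|k_t|^3(\Gamma_0+o(1))/(6\pi)$. In particular, $\Im k_t<0$.
\end{proof}

\subsection{Passage to conductors}

\begin{lemma}[Stability of resonances]\label{lem:stability}
  Let $\cJ_n\to\cJ$ be subspaces of $\cJ(D)$, and let $k_*$ be an
  isolated resonance of $\cJ$. Then every neighborhood of $k_*$ contains
  a resonance of $\cJ_n$ for large $n$.
\end{lemma}

\begin{proof}
  Let $A(k)$ be the operator on $\cJ(D)$ that represents
  $a_k(J,\bar J')$, and let $A_n(k)$ be its compression to $\cJ_n$. We
  have
  \[
    \Im\big(k\|J\|^2-k^{-1}\|\div J\|^2\big)=\Im k\,\big(\|J\|^2+|k|^{-2}\|\div J\|^2\big)\,.
  \]
  For $\Im k<0$, the operator $A(k)$ is thus the sum of a coercive and a
  compact operator, and $A_n(k)$ is Fredholm of index zero.

  Consider a closed disc around $k_*$ in the open lower half-plane that
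  contains no other resonance of $\cJ$. We claim that $A_n(k)^{-1}$
  exists and is uniformly bounded on the boundary circle for large $n$.
  Otherwise, along a subsequence, there are points $k_n\to k$ on the
  circle and unit vectors $J_n\in\cJ_n$ with $A_n(k_n)J_n\to0$ and
  $J_n\weakto J$. The convergence of the projections implies $J\in\cJ$
  and $a_k(J,\cdot)=0$ on $\cJ$, hence $J=0$. The compact part then
  vanishes in the limit, and coercivity gives $J_n\to0$, a contradiction.

  If infinitely many $\cJ_n$ had no resonance in the disc, the maximum
  principle would bound $A_n(k_*)^{-1}$ along this subsequence. But the
  projections $J_n$ of a resonant mode $J\ne0$ of $\cJ$ satisfy
  $J_n\to J$ and $A_n(k_*)J_n\to0$. This is impossible.
\end{proof}

We can now complete the proof of Theorem \ref{thm:main}. Let $\eps>0$.
Lemmas \ref{lem:smooth} and \ref{lem:static} give a network
$K\subset\Omega$ and a balanced state with $p(\rho_0)\ne0$ and
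$\Gamma_0\ge\Gamma(D)-\eps$. We fix a compact neighborhood of $K$ in
$\Omega$. For small $\kappa$, we apply Lemma \ref{lem:ideal} with
$t=\kappa/z_0$. By Lemmas \ref{lem:trafo} and \ref{lem:stability}, this
neighborhood contains a smoothly bounded conductor with a resonance $k$
such that $|k-k_t|\le t\,|\Im k_t|$. As $\kappa\to0$,
\[
  |k|/\kappa\to1\qquad\text{and}\qquad\kappa^3Q(k)\to6\pi/\Gamma_0\,.
\]
We dilate the conductor by the factor $|k|/\kappa$. For small $\kappa$,
it stays in $\Omega$. The resonance then has modulus $\kappa$ and the
same quality factor. Hence
$\limsup\kappa^3Q_D(\kappa)\le6\pi/(\Gamma(D)-\eps)$. Together with
\eqref{eq:lower}, this proves \eqref{eq:limit}.

\appendix

\section{Properties of currents on a network}\label{app:network}

\begin{proof}[Proof of Lemma \ref{lem:network}]
  Let $P$ be a convex body, and let $f\in\cC(P)$. Then $f$ is a bounded
  functional on $H^1(P)/\C$. The solution of the Neumann problem gives a
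  field $F\in L^2(\R^3)^3$ with
  \begin{equation}\label{eq:Neumann}
    \supp F\subset P\,,\qquad\div F=f\,,\qquad\|F\|_{L^2}\le C_P\|f\|\,.
  \end{equation}
  The constant is invariant under dilations of $P$.

  \smallskip\emph{Step 1: The range of the divergence.} The inclusion
  ``$\subset$'' for $\div\cJ^\circ$ follows from \eqref{eq:Kirchhoff}.
  For the converse, we apply \eqref{eq:Neumann} to $\psi_ef$ on $K_e$.
  The resulting field has vanishing port currents: by \eqref{eq:local},
  the cut-off function in \eqref{eq:port} can be replaced by $1$ for this
  wire and by $0$ for the others. The currents \eqref{eq:standard} move
  arbitrary amounts of charge between adjacent wires. Since $K$ is
  connected, we obtain $\div\cJ(K)=\cC(K)$.

  \smallskip\emph{Step 2: Density.} Let $J\in\cJ^\circ$ and let $a=0$ be
  a vertex. We use $\chi_\delta=\chi(\cdot/\delta)$ with $\chi=1$ on
  $B_1$ and $\chi=0$ outside $B_2$. For $g\in C_c^\infty(\R^3)$, the
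  multipliers $g(\cdot/\delta)$ are uniformly bounded on $\dot H^{-1}$ by
  scaling. They tend to zero on smooth functions, hence strongly.
  Consequently, $\chi_\delta J\to0$ and $\chi_\delta\div J\to0$, and
  \[
    \sigma_e\coloneqq\psi_e\nabla\chi_\delta\cdot J\qquad\text{satisfies}\qquad
    \|\sigma_e\|=o(1/\delta)\,.
  \]
  Since $I_{a,e}(J)=0$ and
  $\|\nabla(\psi_e\chi_\delta)\|_{L^2}=C\delta^{1/2}$, we also have
  \[
    \la\sigma_e,1\ra=-\la\chi_{2\delta}\div J,\psi_e\chi_\delta\ra=o(\delta^{1/2})\,.
  \]
  The support of $\sigma_e$ lies in the truncated cone
  $P=K_e\cap\{\delta/2\le t\le2\delta\}$, where $t$ is measured from $a$.
  The function $\beta_e\coloneqq\la\sigma_e,1\ra\mathbf 1_P/|P|$ has the
  norm $\|\beta_e\|=o(1)$. Let $F_e$ solve \eqref{eq:Neumann} for
  $\sigma_e-\beta_e$. By the inequalities of Sobolev and H\"older,
  $\|F_e\|\le C\delta\|F_e\|_{L^2}=o(1)$. The current
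  $J-\chi_\delta J+\sum_eF_e$ vanishes near $a$ and has the divergence
  $(1-\chi_\delta)\div J-\sum_e\beta_e$. It therefore tends to $J$ in
  $\cJ(K)$. We perform this modification at every vertex.

  \smallskip\emph{Step 3: Constant fields.} For $c\in\C^3$ and currents
  that vanish near the vertices, there holds
  $\la J,\psi_ec\ra=-\la\div J,\psi_e\,c\cdot x\ra$. By Step 2, this
  extends to $\cJ^\circ$. Together with \eqref{eq:local}, it gives (3).
\end{proof}

\section{Construction of the transformers}\label{app:trafo}

The idea is to squeeze a bundle of conductors into an exponentially thin
cable. A net current in the cable then has a very large energy, while
currents with sum zero are not affected. By leading the conductors
several times through such cables, we can impose arbitrary integer
relations.

\begin{proof}[Proof of Lemma \ref{lem:trafo}]
  The space $\cJ(K;v)$ is the direct sum of $\cJ^\circ$ and the span of
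  the currents $j[a,v_a]$. It depends continuously on $v$, so we may
  assume that every $v_a$ is an integer vector. Every compact set $K'$ is
  a decreasing intersection of smoothly bounded compact sets, and the
  corresponding spaces decrease to $\cJ(K')$. It therefore suffices to
  find compact sets $K^\delta$, equal to $K$ outside balls of radius
  $O(\delta)$ around the vertices, with two properties as $\delta\to0$:
  \begin{enumerate}
  \item[(i)] Every element of $\cJ(K;v)$ is a strong limit of elements of
    $\cJ(K^\delta)$.
  \item[(ii)] Weak limits of elements of $\cJ(K^\delta)$, along any
    sequence, lie in $\cJ(K;v)$.
  \end{enumerate}
  We describe the construction at one vertex $a=0$ and write $v=v_a$. Let
  $C_e$ be the infinite cones that coincide with the wires near $0$. In
  Steps 1--3, $\psi_e$ and $j\coloneqq\sum_ev_ej_{a,e}$ are extended from
  a neighborhood of $0$ as homogeneous functions of degree $0$ and $-2$.

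  \smallskip\emph{Step 1: The reference conductor.} Let $(n^l)_l$ be an
  integer basis of $v^\perp$. For every $l$, we choose a translate $Z_l$
  of the cylinder $\{(s,y)\in\R\times\R^2\mid|s|\le2,\ |y|\le2\}$. The
  cylinders are disjoint and lie in $B_R\setminus\{0\}$ for some $R$. In
  the coordinates of a cylinder, we call $\{|y|<1\}$ its core and
  $\{1\le|y|\le2\}$ its shell. We fix $g\in C_c^\infty((-1,1))$ with
  $\int g=1$. Let $X^l$ be the field that equals $g(s)e_s$ in the core of
  $Z_l$ and vanishes elsewhere. It is smooth and free of curl outside the
  shell.

  We join $0$ to the point of $\partial B_R$ on the axis of $C_e$ by a
  smooth arc in $B_R$. The arc avoids all shells and passes $n_e^l$
  times, counted with sign, through the core of $Z_l$. The line integral
  of $X^l$ along it is then $n_e^l$. By general position, the arcs form
  an embedded tree. Let $\Sigma$ be the union of the sets
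  $C_e\setminus B_R$ with a thin closed neighborhood of this tree.

  Near $\Sigma$, the field $X^l$ has a potential that equals $n_e^l$ near
  $C_e\setminus B_R$. With cut-off functions, we extend it to
  $u^l\in C^\infty(\R^3)$ such that
  \[
    \nabla u^l=X^l\text{ near }\Sigma\,,\qquad u^l=0\text{ on all shells}\,,\qquad
    u^l=\sum_en_e^l\psi_e\text{ outside }B_{2R}\,.
  \]

  \smallskip\emph{Step 2: The reference current.} There is a smooth field
  $\tilde j$ with $\div\tilde j=0$, support in $\Sigma$, and $\tilde j=j$
  outside $B_{2R}$. To obtain it, we cut off $j$ in
  $B_{2R}\setminus\overline{B_R}$. The resulting divergence is smooth,
  has integral $\sum v_e=0$, and has compact support in the connected
  open set $B_{2R}\cap\operatorname{int}\Sigma$. It can thus be removed
  by a smooth field with compact support in that set.

  We write $\tilde j=\curl H$ with a smooth field $H$. Near the shell of
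  $Z_l$, the field $H$ is free of curl. Its circulation around the shell
  is the flux of $\tilde j$ through the core, which equals
  \[
    \int\tilde j\cdot X^l=\int_{B_{3R}}\tilde j\cdot\nabla u^l=\sum_en_e^lv_e=0\,.
  \]
  Hence $H$ is a gradient near each shell. After subtracting a gradient,
  we may assume that $H=0$ on all shells.

  \smallskip\emph{Step 3: Squeezing the cores.} For $0<\sigma<1/2$, let
  $r(s)\coloneqq\max\{\sigma,|s|-1\}$. We define a bi-Lipschitz
  homeomorphism $\Phi$ of $\R^3$ as follows. It is the identity outside
  the cylinders. In each core, $\Phi(s,y)=(s,r(s)y)$. In each shell, it
  keeps $s$ and $y/|y|$ and maps $|y|\in[1,2]$ affinely onto $[r(s),2]$.

  For a field $F$, we set $F_\sigma\coloneqq(D\Phi^{-T}F)\circ\Phi^{-1}$.
  In a core, $\det D\Phi=r^2$ and
  \[
    D\Phi^{-T}F=\big(F_s-(r'/r)\,y\cdot F_y,\ F_y/r\big)\,.
  \]
  If $F$ vanishes on the shells, we therefore have
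  $\|F_\sigma\|_{L^2(Z_l)}\le C\|F\|_{L^2(Z_l)}$, uniformly in $\sigma$.
  We apply this to $H$ and to $\nabla u^l$.

  The transformation is the pull-back of one-forms under $\Phi^{-1}$,
  which commutes with the exterior derivative. The current
  $j^\sigma\coloneqq\curl H_\sigma$ is thus supported in
  $\Sigma_\sigma\coloneqq\Phi(\Sigma)$. The difference
  \[
    j^\sigma-j=\curl(H_\sigma-H)+(\tilde j-j)
  \]
  is free of divergence, supported in $\overline{B_{2R}}$, and bounded in
  $\dot H^{-1}$; here we use $j\in L^{6/5}_{\rm loc}$. Likewise, for
  $u_\sigma^l\coloneqq u^l\circ\Phi^{-1}$, the difference
  $u^l_\sigma-\sum_en_e^l\psi_e$ is supported in $\overline{B_{2R}}$ and
  bounded in $\dot H^1$.

  Near $\Sigma_\sigma$, the gradient $\nabla u_\sigma^l$ coincides with
  the logarithmic field
  \[
    Y_\sigma^l\coloneqq g(s)\,\min\Big\{1,\frac{\log(2/|y|)}{\log(2/\sigma)}\Big\}\,e_s
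    \quad\text{in }Z_l\,,\qquad Y_\sigma^l\coloneqq0\quad\text{elsewhere}\,.
  \]
  Indeed, the squeezed core has the radius $\sigma$ on the support of
  $g$. A direct calculation gives
  $\int|\nabla Y_\sigma^l|^2\le C/|\log\sigma|$.

  \smallskip\emph{Step 4: Shrinking to a point.} We choose
  $\sigma=\exp(-\delta^{-2})$. The set $K^\delta$ is obtained by
  replacing $K$ in $B_{3R\delta}$ with $\delta\Sigma_\sigma$, and
  similarly at the other vertices.

  A current on $K$ that vanishes near the vertices lies in
  $\cJ(K^\delta)$ for small $\delta$. So does
  $j[a,v]+\delta^{-2}(j^\sigma-j)(\cdot/\delta)$, where the second term
  is free of divergence and has a norm of order $\delta^{1/2}$. With
  Lemma \ref{lem:network}\,(2), this proves (i).

  For (ii), let $J^\delta\in\cJ(K^\delta)$ converge weakly to $J$. Then
  $J\in\cJ(K)$. We set $U^\delta\coloneqq u_\sigma^l(\cdot/\delta)$ and
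  $Y^\delta\coloneqq\delta^{-1}Y_\sigma^l(\cdot/\delta)$, and we fix
  $\chi$ as in \eqref{eq:port} with small support. By Step 3,
  $\chi U^\delta\to\chi\sum_en_e^l\psi_e$ in $\dot H^1$, and
  \[
    \int|\nabla Y^\delta|^2\le\frac{C}{\delta\,|\log\sigma|}=C\delta\to0\,.
  \]
  The field
  $\nabla(\chi U^\delta)-U^\delta\nabla\chi-Y^\delta=\chi(\nabla U^\delta-Y^\delta)$
  vanishes near $K^\delta$. Applying $J^\delta$ to its mollifications, we
  obtain
  \[
    -\la\div J^\delta,\chi U^\delta\ra-\la J^\delta,U^\delta\nabla\chi\ra
    =\la J^\delta,Y^\delta\ra\,.
  \]
  The limit of this relation is $\sum_en_e^lI_{a,e}(J)=0$. It holds for
  all $l$, hence $I_a(J)\in\C v$.
\end{proof}

\section{The constant for ellipsoids}\label{app:ellipsoid}

\begin{proof}[Proof of Theorem \ref{thm:values}\,(3)]
  Let $D$ be centered at the origin. The Newtonian potential of an
  ellipsoid is quadratic in its interior \cite{Kellogg}: there holds
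  $\nabla G_0\mathbf 1_D=-Nx$ in $D$. The depolarization matrix $N$ is
  symmetric and has the positive eigenvalues $N_i$ with sum $1$. We write
  $M\coloneqq1-N$. By scaling, we may assume $|D|=1$.

  \smallskip\emph{Step 1: Reduction to the dipoles.} The sources
  $\rho_p\coloneqq-\div(p\mathbf 1_D)$ and
  $J_m\coloneqq\curl(m\mathbf 1_D)$ have the moments $p$ and $m$. In $D$,
  their potentials are $Np\cdot x$ and $m\times Nx$. With
  \eqref{eq:moments}, we find, for unit vectors $n$,
  \[
    \|\rho_p\|^2=p\cdot Np\,,\qquad\|J_m\|^2=m\cdot Mm\,,\qquad
    (\rho_p,n\cdot J_m)=n\cdot(m\times Np)\,.
  \]
  We decompose a static pair as $\rho=\rho_p+\rho'$ and $J=J_m+J'$, where
  the remainders have vanishing dipole moments. By \eqref{eq:moments},
  they annihilate affine functions. All components of $\rho'$ and $J'$
  are therefore orthogonal to all components of $\rho_p$ and $J_m$. This
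  shows $\gel=1/N_1$ and $\gma=1/(1-N_3)$. Since
  $T\ge|(\rho,n\cdot J)|$ and $|(\rho',n\cdot J')|\le\|\rho'\|\,\|J'\|$,
  it also shows that $W(\rho,J)$ is at least the largest eigenvalue of
  \[
    \mathsf A\coloneqq\begin{pmatrix}p\cdot Np&|m\times Np|\\|m\times Np|&m\cdot Mm\end{pmatrix}.
  \]

  \smallskip\emph{Step 2: An algebraic inequality.} Let
  $c\coloneqq N_1(1-N_1)$. The eigenvalues of $N$ lie in $[N_1,1-N_1]$,
  hence $NM\ge c$. We set $u\coloneqq Np$, $v\coloneqq\sqrt c\,m$ and
  $B\coloneqq vv^T-uu^T$. The matrix $B$ has the eigenvalues $\lambda_+$,
  $0$ and $-\lambda_-$ with $\lambda_\pm\ge0$ and
  $\lambda_+\lambda_-=|u\times v|^2$. We use $N=N^2+NM$, $M=M^2+NM$,
  $|Mu|\ge c|p|$ and $0\le M^2\le1$ to calculate
  \begin{align*}
    p\cdot Np-c(|p|^2+|m|^2)&\ge|u|^2-|v|^2=-\tr B\ge-\lambda_+\,,\\
    m\cdot Mm-c(|p|^2+|m|^2)&\ge\frac{|Mv|^2-|Mu|^2}{c}=\frac{\tr(M^2B)}{c}
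      \ge-\frac{\lambda_-}{c}\,.
  \end{align*}
  The off-diagonal entry of $\mathsf A$ is
  $(\lambda_+\lambda_-/c)^{1/2}$. The matrix
  $\mathsf A-c(|p|^2+|m|^2)$ thus dominates a matrix with determinant
  zero, so its largest eigenvalue is non-negative. This means
  $W\ge c(|p|^2+|m|^2)$, hence $\Gamma(D)\le1/c$.

  \smallskip\emph{Step 3: A maximizer.} We take $p$ and $m$ along the
  same eigenvector of $N$ for $N_1$, with $|p|^2=1/N_1$ and
  $|m|^2=1/(1-N_1)$. Then $\|\rho_p\|=\|J_m\|=1$ and $Np\cdot J_m=0$. By
  \eqref{eq:Poynting},
  \[
    \int(E\times H)\cdot\nabla\zeta=\la J_m,(Np\cdot x)\nabla\zeta\ra
    =-\la J_m,\zeta Np\ra=0\,.
  \]
  Hence $T=0$ and $W=1$, while $|p|^2+|m|^2=1/c$. This proves
  \eqref{eq:ellipsoid}.
\end{proof}

\end{document}
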